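\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D_c}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[A dual approach to nonlinear Dirac ground states]{A dual approach to the
existence and nonrelativistic limit of nonlinear Dirac ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
{\small We give a short, self-contained proof of the theorems of Chen, Ding and
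Guo on ground states of
\[
-ic\,\alpha\cdot\nabla u+mc^2\beta u-|u|^{p-2}u=\omega u
\quad\text{in }\R^3,\qquad 2<p<3 .
\]
For large $c$ we obtain the existence and uniform exponential decay of energy
ground states, the uniqueness of their multiplier outside a countable set of
$c$, their equivalence with action ground states, and the nonrelativistic limit
of both kinds of ground state, with rates. The constrained min-max of the
original proof is replaced by the maximization of the quadratic form of the free
resolvent on the unit sphere of $L^{p/(p-1)}$, followed by the minimization of a
function of one real variable.}

\tableofcontents

\section{Introduction}

Standing waves of a self-interacting Dirac field of mass $m>0$ are described by
the equation
\begin{equation}\label{NDE}\tag{$\mathrm{NDE}_\omega$}
\D u-|u|^{p-2}u=\omega u,\qquad \D:=-ic\,\alpha\cdot\nabla+mc^2\beta ,
\end{equation}
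for $u:\R^3\to\C^4$. Here $c$ is the speed of light, $p\in(2,3)$ is fixed, and
\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. One has
$\D^2=-c^2\Delta+m^2c^4$. Let $P_c^\pm$ be the positive and negative spectral
projections of $\D$. For $u\in H^{1/2}(\R^3,\C^4)$ we write $u^\pm=P_c^\pm u$
and $\|u\|_c=\||\D|^{1/2}u\|_2$, and we put $E_c^\pm=P_c^\pm H^{1/2}$. When
$\omega=mc^2-\lambda$ and $c\to\infty$, the formal limit of \eqref{NDE} is
\begin{equation}\label{NSE}\tag{$\mathrm{NSE}_\lambda$}
-\frac{\Delta}{2m}f+\lambda f=|f|^{p-2}f,\qquad f:\R^3\to\C^2 .
\end{equation}

\subsection{Ground States}
One can prescribe either the frequency or the mass. The corresponding
functionals are the action and the energy,
\[
\J^c_\omega(u)=\I^c(u)-\omega\|u\|_2^2,\qquad
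\I^c(u)=\|u^+\|_c^2-\|u^-\|_c^2-\frac2p\|u\|_p^p .
\]
For $|\omega|<mc^2$, the reduced action and its Nehari manifold are
\[
\J^c_{\omega,red}(w)=\max_{z\in E_c^-}\J^c_\omega(w+z),\qquad
\mathcal N^c_\omega=\{w\in E_c^+\setminus\{0\}:d\J^c_{\omega,red}(w)[w]=0\}.
\]
The critical points of $\I^c$ on the unit sphere of $L^2$ are the solutions
$u\in H^{1/2}$ of \eqref{NDE}, with any multiplier $\omega\in\R$, such that
$\|u\|_2=1$. We call them \emph{normalized solutions}. The following definitions
are those of \cite{CDG}.

\begin{Def}[Dirac equation]\leavevmode
\begin{enumerate}
\item $u$ is an \emph{action ground state} if $u^+$ attains
$e^c_{\omega,act}:=\inf_{\mathcal N^c_\omega}\J^c_{\omega,red}$ and $u^-$ attains
the maximum defining $\J^c_{\omega,red}(u^+)$. These states form the set
$AG_\omega$.
\item $u$ is an \emph{energy ground state} if it attains
\[
e^c_{ene}:=\inf\{\I^c(u):u\text{ is a normalized solution and }\I^c(u)>0\}.
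\]
These states form the set $EG_c$.
\end{enumerate}
\end{Def}

\begin{Def}[Schr\"odinger equation]
On $H^1(\R^3,\C^2)$ let $\I^\infty(f)=\frac1{2m}\|\nabla f\|_2^2-\frac2p\|f\|_p^p$
and $\J^\infty_\lambda(f)=\I^\infty(f)+\lambda\|f\|_2^2$. The \emph{action} and
\emph{energy ground states} are the minimizers for, respectively,
\[
e^\infty_{\lambda,act}:=\inf\{\J^\infty_\lambda(f):f\ne0,\
d\J^\infty_\lambda(f)[f]=0\},\qquad
e^\infty_{ene}:=\inf\{\I^\infty(f):\|f\|_2=1\}.
\]
\end{Def}

\begin{question}\leavevmode
\begin{enumerate}
\item Is $e^c_{ene}$ attained?
\item How do the ground states and their levels behave as $c\to\infty$?
\item Are the two kinds of Dirac ground state the same?
\end{enumerate}
\end{question}

\begin{remark}\leavevmode
\begin{itemize}
\item[(a)] For $p\le8/3$, normalized solutions were constructed by Coti Zelati
and Nolasco \cite{CN}; see also \cite{CDGW}. Chen, Ding and Guo \cite{CDG}
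answered all three questions for $2<p<3$ and large $c$. Following Nolasco
\cite{Nol}, they maximize $\I^c$ on fibres of the $L^2$-sphere and then minimize
over an open subset of the positive spectral subspace. This requires a study of
the Hessian on the fibres, a mountain pass argument, strict subadditivity and
profile decompositions. The later papers \cite{CG,WC} use the same min-max for
related problems.
\item[(b)] The existence of action ground states was known before \cite{CDG};
see \cite{Ding}. Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}
solve \eqref{NDE} by maximizing the top eigenvalue of
$\sqrt V(\D-\omega)^{-1}\sqrt V$ over potentials of given Lebesgue norm. By
H\"older's inequality their maximum is the number $K_c(\lambda)$ in \eqref{K}
below. This dual point of view goes back to Clarke and Ekeland \cite{CE}; for
Dirac equations see also \cite{Bor}.
\item[(c)] For Schr\"odinger equations, question (3) is studied in
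\cite{DST,JL}. De Coster, Dovetta, Galant and Serra \cite{DDGS} find least
energy normalized solutions on bounded domains by studying the action level as a
function of the frequency. Mederski and Zeng \cite{MZ} use this method for the
Born--Infeld equation. We borrow it here.
\end{itemize}
\end{remark}

\subsection{Main Results}
We give new proofs of the four main theorems of \cite{CDG}. We write
$u_c=(f_c,g_c)^T$ with $f_c,g_c:\R^3\to\C^2$.

\begin{theorem}[Existence and properties of energy ground states]\label{T1}
Let $2<p<3$. There are $c_0,C,\delta,\lambda_*>0$ and an at most countable set
$\Xi$ such that the following holds for $c>c_0$.
\begin{enumerate}
\item $EG_c\ne\emptyset$. The multiplier $\omega_c$ of any $u_c\in EG_c$ lies in
$(0,mc^2)$, and $\omega_c-mc^2\to-\lambda_*$ as $c\to\infty$.
\item After a translation, every $u_c\in EG_c$ satisfies
\[
|f_c(x)|\le Ce^{-\delta|x|},\qquad |g_c(x)|\le\frac Cc\,e^{-\delta|x|}.
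\]
\item If $c\notin\Xi$, all elements of $EG_c$ have the same multiplier.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nonrelativistic limit of energy ground states]\label{T2}
Let $u_c\in EG_c$. Every sequence $c\to\infty$ has a subsequence along which,
after translations,
\begin{equation}\label{conv}
\|u_c^+-(f_\infty,0)^T\|_{H^1}+\|f_c-f_\infty\|_{H^1}\to0,\qquad
\|u_c^-\|_{H^1}=\mathcal O(c^{-2}),\qquad \|g_c\|_{H^1}=\mathcal O(c^{-1}),
\end{equation}
where $f_\infty$ is a Schr\"odinger energy ground state. Moreover,
$e^c_{ene}=mc^2+e^\infty_{ene}+\mathcal O(c^{-2})$.
\end{theorem}

\begin{theorem}[Nonrelativistic limit of action ground states]\label{T3}
Let $\lambda>0$ and $\omega_c=mc^2-\lambda$. Then $AG_{\omega_c}\neq\emptyset$
for $c>\sqrt{\lambda/2m}$. For any $u_c\in AG_{\omega_c}$, \eqref{conv} holds up
to subsequences and translations, with $f_\infty$ an action ground state of
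\eqref{NSE}. Moreover,
$e^c_{\omega_c,act}=e^\infty_{\lambda,act}+\mathcal O(c^{-2})$.
\end{theorem}

\begin{theorem}[Equivalence]\label{T4}
For $c>c_0$, the set $EG_c$ is the union of the sets $AG_\omega$, where $\omega$
runs over the multipliers of the energy ground states. In particular,
$EG_c=AG_{\omega_c}$ if $c\notin\Xi$.
\end{theorem}

\begin{remark}
The exceptional set $\Xi$ is also present in \cite{CDG}, where the argument is
modelled on \cite{Len}. We do not remove it. For the Dirac--Coulomb system,
uniqueness for all large $c$ is proved in \cite{CGZ} by means of nondegeneracy.
\end{remark}

The proof combines the methods recalled in (b) and (c). The action level
$d_c(\lambda)$ at frequency $mc^2-\lambda$ is an explicit power of the supremum
of the quadratic form of the resolvent. The resolvent is given by a formula
which is continuous at $c=\infty$. One compactness lemma therefore yields both
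existence and convergence, and a $2\times2$ block estimate compares $d_c$ with
$d_\infty$. We then show that
\[
e^c_{ene}=mc^2+\min_{0<\lambda<mc^2}\big(d_c(\lambda)-\lambda\big).
\]
This minimization does not see the exponent $8/3$. No result of \cite{CDG} or of
the other papers above is used. Besides standard facts on Lebesgue and Sobolev
spaces, we need only Ekeland's principle \cite{Eke} in the following form: if a
$C^1$ functional on a Banach space is bounded below, then every minimizing
sequence is at distance $o(1)$ from one along which the derivative tends to
zero.

\medskip
\noindent{\bf Outline of the paper.}
Section \ref{S2} contains the resolvent estimates and the Pohozaev identity. The
ground states are constructed in Section \ref{S3}. Section \ref{S4} treats decay
and convergence, and Section \ref{S5} their equivalence.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $q=p/(p-1)\in(3/2,2)$ and $F(u)=|u|^{p-2}u$, so that
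$\|F(u)\|_q=\|u\|_p^{p-1}$ and $F^{-1}(v)=|v|^{q-2}v$;
\item $\|\cdot\|_r$ is the norm of $L^r(\R^3)$, and
$(u,v)=\Re\int\langle u,v\rangle\,dx$ also denotes duality pairings;
\item $P_\infty^\pm=\frac12(I_4\pm\beta)$ are the projections onto the upper and
lower components;
\item $C$ depends only on $m$, $p$ and, where one is specified, a compact set
$\Lambda$.
\end{itemize}

\section{Preliminary Results}\label{S2}

Let $c\in(0,\infty]$ and $0<\lambda<2mc^2$. Put $G_\kappa=(-\Delta+\kappa^2)^{-1}$
and
\begin{equation}\label{R}
R_{c,\lambda}:=\Big(2mP_\infty^+-\frac ic\,\alpha\cdot\nabla-\frac\lambda{c^2}\Big)G_\kappa,
\qquad \kappa^2=\lambda\Big(2m-\frac\lambda{c^2}\Big).
\end{equation}
If $c<\infty$ and $\omega=mc^2-\lambda$, then
$(\D-\omega)(\D+\omega)=c^2(-\Delta+\kappa^2)$. Hence
\[
R_{c,\lambda}=(\D-\omega)^{-1},\qquad\text{while}\qquad
R_{\infty,\lambda}=P_\infty^+\Big(-\frac\Delta{2m}+\lambda\Big)^{-1}.
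\]
Such formulas are the classical approach to the linear nonrelativistic limit;
see \cite[Chapter 6]{Tha}.

\begin{lemma}\label{res}\leavevmode
\begin{enumerate}
\item $R_{c,\lambda}$ is symmetric and commutes with translations. As an
operator $H^s\to H^{s+1}$, it is bounded and norm continuous in $(1/c,\lambda)$,
including at $1/c=0$. The same is true from $L^q$ to $H^{1/2}\subset L^p$.
\item Let $\Lambda\subset(0,\infty)$ be compact. There are $C,\delta>0$ such
that, for $\lambda\in\Lambda$ and $1\le c<\infty$ with $mc^2\ge\max\Lambda$,
\[
\|R_{c,\lambda}\|_{L^2\to H^1}+c\|P_\infty^-R_{c,\lambda}\|_{L^2\to H^1}\le C,
\]
and the convolution kernel of $R_{c,\lambda}$ satisfies
\[
|R_{c,\lambda}(x)|+c|P_\infty^-R_{c,\lambda}(x)|\le k(x):=C|x|^{-2}e^{-2\delta|x|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol $(2mP_\infty^++\alpha\cdot\xi/c-\lambda/c^2)/(|\xi|^2+\kappa^2)$ is
Hermitian. Its product with $(1+|\xi|^2)^{1/2}$ is bounded and continuous in
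$(1/c,\lambda)$, uniformly in $\xi$. Since $L^q\subset H^{-1/2}$, this gives
(1). For (2), note that $m\lambda\le\kappa^2\le2m\lambda$, that
$P_\infty^-P_\infty^+=0$, and that $G_\kappa$ has kernel
$e^{-\kappa|x|}/(4\pi|x|)$. Take $3\delta=(m\min\Lambda)^{1/2}$.
\end{proof}

Since $p<3$, the function $k_\delta:=e^{\delta|x|}k$ belongs to
$L^1\cap L^{p/2}$. Put $\eta:=(2\|k_\delta\|_{p/2})^{-1}$. The next lemma, in the
spirit of Brezis and Kato \cite{BK}, gives both regularity and decay.

\begin{lemma}\label{point}
Let $\nu\in\{0,\delta\}$, $0\le h\in L^p$ and $W\ge0$ with
$\|W\|_{p/(p-2)}\le\eta$. If $h\le k*(Wh)+Be^{-\nu|x|}$, then
$h\le2Be^{-\nu|x|}$.
\end{lemma}

\begin{proof}
Let $Sh=k*(Wh)$. By the inequalities of Young and H\"older,
\[
\|Sh\|_p\le\|k\|_{p/2}\|Wh\|_q\le\tfrac12\|h\|_p,\qquad
S(e^{-\nu|\cdot|})\le(k_\delta*W)\,e^{-\nu|x|}\le\tfrac12e^{-\nu|x|}.
\]
Iteration gives $h\le S^nh+2Be^{-\nu|x|}$, and $S^nh\to0$ in $L^p$.
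\end{proof}

\begin{lemma}[Pohozaev identity]\label{poh}
Let $c\ge1$, and let $u\in H^{1/2}$ solve \eqref{NDE} for some $\omega\in\R$.
Then
\[
\I^c(u)=mc^2(\beta u,u)+\frac{3p-8}p\|u\|_p^p .
\]
\end{lemma}

\begin{proof}
We have $u=R_{c,mc^2}(F(u)+\omega u)$. Take $k$ from Lemma \ref{res} with
$\Lambda=\{mc^2\}$. For large $N$, Lemma \ref{point} applies with $h=|u|$,
$\nu=0$ and $W=(|u|^{p-2}+|\omega|)\mathbf 1_{\{|u|>N\}}$. Thus $u\in L^\infty$,
so $\D u\in L^2$ and $u\in H^1$.

Let $T=-ic\,\alpha\cdot\nabla$ and $X(x)=\chi(x/n)x$, where $\chi\in C_c^\infty$
equals $1$ near $0$. Integration by parts gives, for smooth $u$ and then by
density for $u\in H^1$,
\begin{align*}
2(Tu,X\cdot\nabla u)&=-(Tu,u\operatorname{div}X)
-c\sum_{j,l}\big(u,i(\partial_jX_l)\alpha_j\partial_lu\big),\\
2\big((mc^2\beta-\omega)u-F(u),X\cdot\nabla u\big)
&=-\int\Big(\langle(mc^2\beta-\omega)u,u\rangle-\frac2p|u|^p\Big)\operatorname{div}X .
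\end{align*}
For our solution the left sides add up to zero. As $n\to\infty$,
$\partial_jX_l\to\delta_{jl}$ boundedly, so
\[
2(Tu,u)+3\big((mc^2\beta-\omega)u,u\big)-\frac6p\|u\|_p^p=0 .
\]
Testing \eqref{NDE} with $u$ gives
$((mc^2\beta-\omega)u,u)=\|u\|_p^p-(Tu,u)$. Hence
$(Tu,u)=(3-6/p)\|u\|_p^p$, which is the assertion.
\end{proof}

\section{Existence of ground states}\label{S3}

\subsection{Maximization problem}
For $c\in(0,\infty]$ and $0<\lambda<2mc^2$, define
\begin{equation}\label{K}
K_c(\lambda):=\sup_{\|v\|_q=1}(R_{c,\lambda}v,v),\qquad
d_c(\lambda):=\Big(1-\frac2p\Big)K_c(\lambda)^{-p/(p-2)} .
\end{equation}
By Lemma \ref{res}, $K_c(\lambda)$ is finite and continuous in $(1/c,\lambda)$.
It is positive, because $R_{c,\lambda}$ has positive spectrum in $L^2$ and
$L^q\cap L^2$ is dense there. When the parameters are fixed we write $R$ and
$K$.

\begin{lemma}\label{comp}
Every maximizing sequence for $K$ has a subsequence which converges in $L^q$
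after translations. Every maximizer satisfies $Rv=KF^{-1}(v)$.
\end{lemma}

\begin{proof}
The functional $\Phi(v)=K\|v\|_q^2-(Rv,v)$ is nonnegative and $C^1$ on $L^q$. A
maximizer is a zero of $\Phi$, hence a critical point, and this is the stated
equation. Let $(v_n)$ be a maximizing sequence, so that $\Phi(v_n)\to0$. By
Ekeland's principle we may change $v_n$ by $o(1)$ in $L^q$ and assume that
\begin{equation}\label{PS}
\|v_n\|_q\to1,\qquad Rv_n-KF^{-1}(v_n)\to0\quad\text{in }L^p .
\end{equation}
Then $w_n=Rv_n$ is bounded in $H^{1/2}$ and $\|w_n\|_p\to K$. As in
\cite{Lions}, we sum the Sobolev inequality over a tiling by unit cubes $Q$:
\[
\|w_n\|_p^p\le C\|w_n\|_{H^{1/2}}^2\sup_Q\|w_n\|_{L^p(Q)}^{p-2}.
\]
After translations, $\|w_n\|_{L^p(Q)}$ is therefore bounded away from $0$ for a
fixed cube $Q$. Along a subsequence, $v_n\rightharpoonup v$ in $L^q$ and, by
Rellich's theorem, $w_n\to Rv$ in $L^p_{loc}$ and a.e. In particular $v\ne0$. By
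\eqref{PS}, a further subsequence of $(v_n)$ converges a.e.\ to $F(Rv/K)$. This
limit must be the weak limit $v$. Hence
\[
K\|v\|_q^q=(Rv,v)\le K\|v\|_q^2 .
\]
As $q<2$, we get $\|v\|_q\ge1$. Thus $\|v_n\|_q\to\|v\|_q$, and $v_n\to v$
strongly by uniform convexity.
\end{proof}

Define
\[
\M_c(\lambda):=\{u\in L^p:\ u=RF(u),\ \|u\|_p^{p-2}=1/K\}.
\]
By Lemma \ref{comp} and homogeneity,
\begin{equation}\label{M}
\M_c(\lambda)=\{K^{-\frac{p-1}{p-2}}Rv:\ v\text{ is a maximizer for }K\}\ne\emptyset,
\end{equation}
where the maximizer corresponding to $u$ is $v=F(u)/\|F(u)\|_q$. For $c<\infty$,
the elements of $\M_c(\lambda)$ lie in $H^{1/2}$ and solve \eqref{NDE} with
$\omega=mc^2-\lambda$. For $c=\infty$ they have the form $(f,0)^T$, where
$f\in H^1$ solves \eqref{NSE}. In both cases their action is
$(1-2/p)\|u\|_p^p=d_c(\lambda)$.

\begin{proposition}\label{act}
Let $c<\infty$ and $\omega=mc^2-\lambda\in(-mc^2,mc^2)$. Then
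$e^c_{\omega,act}=d_c(\lambda)$ and $AG_\omega=\M_c(\lambda)$. Every nonzero
solution of \eqref{NDE} satisfies $\J^c_\omega(u)\ge d_c(\lambda)$, with equality
only if $u\in\M_c(\lambda)$.
\end{proposition}

\begin{proof}
We use the usual description of the reduced Nehari manifold
(cf.\ \cite{Ack,SW}). The map $z\mapsto\J^c_\omega(w+z)$ is strongly concave on
$E_c^-$. Its maximizer $z$ is thus its only critical point, and
$d\J^c_{\omega,red}(w)[w]=d\J^c_\omega(w+z)[w]$. So $e^c_{\omega,act}$ and
$AG_\omega$ are the infimum and the set of minimizers of $\J^c_\omega$ on
\[
\mathcal P=\{u\in H^{1/2}:\ u^+\ne0,\ d\J^c_\omega(u)=0\text{ on }\R u^+\oplus E_c^-\}.
\]
Every nonzero solution lies in $\mathcal P$, since
$((\D-\omega)u,u)=\|u\|_p^p>0$ forces $u^+\ne0$. In particular
$\M_c(\lambda)\subset\mathcal P$.

Let $u\in\mathcal P$ and $r=F(u)-(\D-\omega)u\in H^{-1/2}$. Then $(r,u)=0$ and
$P_c^-r=0$. The first relation gives $((\D-\omega)u,u)=\|u\|_p^p$ and
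$\J^c_\omega(u)=(1-2/p)\|u\|_p^p$. The second gives $(Rr,r)>0$ unless $r=0$. Now
\[
K\|u\|_p^{2p-2}\ge(RF(u),F(u))=\big(u+Rr,(\D-\omega)u+r\big)=\|u\|_p^p+(Rr,r).
\]
Hence $\|u\|_p^{p-2}\ge1/K$, that is, $\J^c_\omega(u)\ge d_c(\lambda)$. Equality
forces $r=0$, and then $u\in\M_c(\lambda)$.
\end{proof}

\subsection{Estimates for the ground state level}
Put $a=\frac{6-p}{2p}$ and $\gamma=\frac{ap}{p-2}=\frac{6-p}{2p-4}$. Note that
$\gamma>1$.

\begin{lemma}\label{level}
We have $d_c(\lambda)=c^{2\gamma}d_1(\lambda/c^2)$ and
$d_\infty(\lambda)=\lambda^\gamma d_\infty(1)$. Moreover,
\begin{equation}\label{ratio}
\Big|\log\frac{d_c(\lambda)}{d_\infty(\lambda)}\Big|\le\frac{C\lambda}{c^2}
\qquad\text{for all }0<\lambda\le mc^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_tv(x)=v(tx)$. Replacing an operator $B$ by $t^{-2}U_tBU_t^{-1}$ multiplies
both $\sup_{\|v\|_q=1}(Bv,v)$ and $\|B\|_{L^q\to L^p}$ by $t^{-2a}$. Since
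$R_{c,\lambda}=c^{-2}U_cR_{1,\lambda/c^2}U_c^{-1}$, the first identity follows.
Likewise, on $\C^2$-valued functions,
\[
\sup_{\|v\|_q=1}(G_\kappa v,v)=A\kappa^{-2a},\qquad
\|\sigma\cdot\nabla G_\kappa\|_{L^q\to L^p}\le C\kappa^{1-2a},
\]
with a constant $A>0$. Hence $K_\infty(\lambda)=2mA(2m\lambda)^{-a}$, which gives
the second identity.

Let $\theta=\lambda/(2mc^2)\le1/2$. Then $\kappa^2=2m\lambda(1-\theta)$ and
$\kappa/c\le2m\sqrt\theta$. For $v=(v_1,v_2)^T$, formula \eqref{R} reads
\[
(Rv,v)=2m(1-\theta)(G_\kappa v_1,v_1)-2m\theta(G_\kappa v_2,v_2)
+\frac2c(-i\sigma\cdot\nabla G_\kappa v_1,v_2).
\]
Taking $v_2=0$ gives $K_c(\lambda)\ge2mA\kappa^{-2a}(1-\theta)$. On the other
hand, $G_\kappa\ge0$, so
\[
(Rv,v)\le2mA\kappa^{-2a}\big(\|v_1\|_q^2+2C\sqrt\theta\,\|v_1\|_q\|v_2\|_q\big)
\le2mA\kappa^{-2a}(1+C^2\theta)\big(\|v_1\|_q^2+\|v_2\|_q^2\big).
\]
As $q/2<1$, the reverse Minkowski inequality in $L^{q/2}$ gives
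$\|v_1\|_q^2+\|v_2\|_q^2\le\|v\|_q^2$. Therefore
\[
(1-\theta)^{1-a}\le\frac{K_c(\lambda)}{K_\infty(\lambda)}\le(1-\theta)^{-a}(1+C^2\theta),
\]
and \eqref{ratio} follows.
\end{proof}

\subsection{Minimization problem}
For $c\in(0,\infty]$ let
\[
\phi_c(\lambda):=d_c(\lambda)-\lambda\quad(0<\lambda<mc^2),\qquad
\mu_c:=\inf\phi_c,\qquad \Lambda_c:=\{\lambda:\phi_c(\lambda)=\mu_c\}.
\]
Since $\gamma>1$, the function $\phi_\infty(\lambda)=d_\infty(1)\lambda^\gamma-\lambda$
has a unique minimizer $\lambda_*>0$, and $\mu_\infty<0$.

\begin{lemma}\label{min}
There is a compact interval $\Lambda\subset(0,\infty)$ such that
$\emptyset\ne\Lambda_c\subset\Lambda$ for all large $c$. As $c\to\infty$,
\[
\mu_c=\mu_\infty+\mathcal O(c^{-2}),\qquad
\sup_{\lambda\in\Lambda_c}|\lambda-\lambda_*|\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{ratio}, $\phi_c(\lambda)\ge C^{-1}\lambda^\gamma-\lambda$ on all of
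$(0,mc^2)$, and $\phi_c(\lambda_*)<\mu_\infty/2$ for large $c$. So it suffices to
minimize over the compact interval
$\Lambda=\{\lambda>0:C^{-1}\lambda^\gamma-\lambda\le\mu_\infty/2\}$. For large
$c$, the function $\phi_c$ is defined and continuous on $\Lambda$, and
$\phi_c=\phi_\infty+\mathcal O(c^{-2})$ uniformly there by \eqref{ratio}. All the
assertions follow.
\end{proof}

\begin{lemma}\label{mass}
Let $c\in(0,\infty]$, $\lambda_0\in\Lambda_c$ and $u\in\M_c(\lambda_0)$. Then
$\|u\|_2=1$.
\end{lemma}

\begin{proof}
Let $b(\lambda)=(R_{c,\lambda}F(u),F(u))$. Since
$\partial_\lambda R_{c,\lambda}=-R_{c,\lambda}^2$, we have
$b(\lambda_0)=\|u\|_p^p$ and $b'(\lambda_0)=-\|u\|_2^2$. Using $F(u)$ as a test
function in \eqref{K} gives
$K_c(\lambda)\ge K_c(\lambda_0)b(\lambda)/b(\lambda_0)$. Thus, near $\lambda_0$,
\[
\mu_c\le\phi_c(\lambda)\le\Big(1-\frac2p\Big)\|u\|_p^p
\Big(\frac{b(\lambda_0)}{b(\lambda)}\Big)^{p/(p-2)}-\lambda ,
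\]
with equality at $\lambda_0$. The derivative of the right side at $\lambda_0$ is
$\|u\|_2^2-1$, and it must vanish.
\end{proof}

We can now identify the ground states of the limit problem.

\begin{lemma}\label{nls}
We have $e^\infty_{\lambda,act}=d_\infty(\lambda)$ and
$e^\infty_{ene}=\mu_\infty$. If $(f,0)^T\in\M_\infty(\lambda)$, then $f$ is an
action ground state of \eqref{NSE}. If $\lambda=\lambda_*$, it is also an energy
ground state.
\end{lemma}

\begin{proof}
Let $L=-\Delta/2m+\lambda$ and $0\ne f\in H^1(\R^3,\C^2)$. The Cauchy--Schwarz
inequality $(F(f),f)^2\le(L^{-1}F(f),F(f))(Lf,f)$ gives
\begin{equation}\label{sob}
\|f\|_p^2\le K_\infty(\lambda)(Lf,f).
\end{equation}
On the Nehari manifold $(Lf,f)=\|f\|_p^p$, so \eqref{sob} yields
$\J^\infty_\lambda(f)\ge d_\infty(\lambda)$. This value is attained on
$\M_\infty(\lambda)$.

If instead $\|f\|_2=1$, choose $\lambda>0$ with
$K_\infty(\lambda)=\|f\|_p^{2-p}$. This is possible because $K_\infty$ is a
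multiple of $\lambda^{-a}$. Then \eqref{sob} yields
\[
\I^\infty(f)=(Lf,f)-\lambda-\frac2p\|f\|_p^p\ge d_\infty(\lambda)-\lambda\ge\mu_\infty .
\]
By Lemma \ref{mass}, the value $\mu_\infty$ is attained on
$\M_\infty(\lambda_*)$.
\end{proof}

The definition of $e^c_{ene}$ allows any real multiplier, so we have to exclude
competitors with $\omega\le0$.

\begin{lemma}\label{sign}
For large $c$, no normalized solution satisfies both $\omega\le0$ and
$0<\I^c(u)\le mc^2$.
\end{lemma}

\begin{proof}
Suppose that $u$ does, and let $Y=\|u^+\|_c$. Since $\I^c(u)>0$, we have
$mc^2\le\|u\|_c^2\le2Y^2$. Testing \eqref{NDE} with $u^+$ gives
\begin{equation}\label{Y}
Y^2\le Y^2-\omega\|u^+\|_2^2=(F(u),u^+)\le\|u\|_p^{p-1}\|u^+\|_p .
\end{equation}
For $c\ge1$, the Sobolev inequality gives
$\|w\|_p^2+\|w\|_3^2\le Cc^{-1}\|w\|_c^2$.

If $p\ne8/3$, then $\|u\|_p^p\le Cc^2$ by Lemma \ref{poh}. So \eqref{Y} gives
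$Y^2\le Cc^{3-4/p}=o(c^2)$, which contradicts $2Y^2\ge mc^2$.

If $p=8/3$, then $\|w\|_p^p\le\|w\|_2^{2/3}\|w\|_3^2\le CY^2/c$ for $w=u$ and for
$w=u^+$. So \eqref{Y} gives $Y^2\le CY^2/c$, which is again impossible.
\end{proof}

\begin{remark}
In \cite{CDG} the sign of the multiplier is read off from an identity relating
$\omega$, $\I^c(u)$ and $(\D u,u)$. Testing the equation with $u$ gives only
$\omega=\frac p2\I^c(u)-\frac{p-2}2(\D u,u)$, which has no evident sign. Lemma
\ref{sign} takes the place of that step.
\end{remark}

Fix $c_0\ge1$ so large that Lemmas \ref{min} and \ref{sign} apply, and
$\mu_c<0$, for $c>c_0$.

\begin{proposition}\label{ene}
For $c_0<c<\infty$,
\[
e^c_{ene}=mc^2+\mu_c,\qquad EG_c=\bigcup_{\lambda\in\Lambda_c}\M_c(\lambda)\ne\emptyset .
\]
\end{proposition}

\begin{proof}
A normalized solution with multiplier $\omega$ satisfies
\[
\I^c(u)=\omega+\J^c_\omega(u)=\omega+(1-2/p)\|u\|_p^p>\omega .
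\]
Let $\lambda\in\Lambda_c$ and $u\in\M_c(\lambda)$. By Lemma \ref{mass}, $u$ is a
normalized solution. Its multiplier is $mc^2-\lambda>0$, so its energy is
positive, and this energy equals $mc^2+\mu_c$.

Conversely, let $u$ be a normalized solution with $0<\I^c(u)\le mc^2+\mu_c$. Then
$\omega<mc^2$, and $\omega>0$ by Lemma \ref{sign}. Put $\lambda=mc^2-\omega$.
Proposition \ref{act} gives
\[
mc^2+\mu_c\ge\I^c(u)=\omega+\J^c_\omega(u)\ge mc^2+\phi_c(\lambda)\ge mc^2+\mu_c .
\]
Equality holds throughout, so $\lambda\in\Lambda_c$ and $u\in\M_c(\lambda)$.
\end{proof}

\begin{lemma}\label{count}
The set $\Xi$ of those $c>c_0$ for which $\Lambda_c$ has more than one point is
at most countable.
\end{lemma}

\begin{proof}
By Lemma \ref{level}, $S_c:=c^{-2}\Lambda_c$ is the set of minimizers of
$s\mapsto d_1(s)-t_cs$ on $(0,m)$, where $t_c=c^{2-2\gamma}$ is strictly
decreasing in $c$. Let $c<c'$, $s\in S_c$ and $s'\in S_{c'}$. Adding the two
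minimality inequalities gives $(t_c-t_{c'})(s-s')\ge0$, so $s\ge s'$. The
nonempty open intervals $(\inf S_c,\sup S_c)$, $c\in\Xi$, are therefore pairwise
disjoint.
\end{proof}

\section{Nonrelativistic limits of ground states}\label{S4}

By Propositions \ref{act} and \ref{ene}, ground states of both kinds belong to
the sets $\M_c(\lambda)$. We treat them together.

\begin{lemma}\label{Lp}
Let $c_n\to\infty$, $\lambda_n\to\lambda>0$ and $u_n\in\M_{c_n}(\lambda_n)$. After
translations, a subsequence of $(u_n)$ converges in $L^p$ to some
$u\in\M_\infty(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma \ref{res}, $R_{c_n,\lambda_n}\to R_{\infty,\lambda}$ in norm from $L^q$
to $L^p$. Hence the maximizers $F(u_n)/\|F(u_n)\|_q$ for $K_{c_n}(\lambda_n)$ form
a maximizing sequence for $K_\infty(\lambda)$. Apply Lemma \ref{comp} and
\eqref{M}.
\end{proof}

\begin{proposition}\label{decay}
Let $\Lambda\subset(0,\infty)$ be compact. There are $N,C,\delta>0$ such that,
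for $N<c<\infty$ and $\lambda\in\Lambda$, every $u\in\M_c(\lambda)$ satisfies,
after a translation,
\[
|u(x)|+c|P_\infty^-u(x)|\le Ce^{-\delta|x|},\qquad
\|u\|_{H^1}+c\|P_\infty^-u\|_{H^1}+c^2\|u^-\|_{H^1}\le C .
\]
Moreover, the convergence in Lemma \ref{Lp} holds in $H^1$.
\end{proposition}

\begin{proof}
Take $k,\delta,\eta$ from Section \ref{S2}, and set
\[
W_N[u]=|u|^{p-2}\,\mathbf 1_{\{|x|>N\}\cup\{|u|>N\}} .
\]
We claim that, for all large $N$, every $u\in\M_c(\lambda)$ with $c>N$ and
$\lambda\in\Lambda$ has a translate with $\|W_N[u]\|_{p/(p-2)}\le\eta$. Otherwise
there are counterexamples $u_n$ with $N_n\to\infty$. By Lemma \ref{Lp}, a
subsequence of their translates converges in $L^p$. Then $(|u_n|^p)$ is tight and
uniformly integrable, so $\|W_{N_n}[u_n]\|_{p/(p-2)}\to0$, a contradiction.

Fix such an $N\ge1$ with $mN^2\ge\max\Lambda$, and translate $u$ accordingly.
From $u=R_{c,\lambda}F(u)$ and
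$k*e^{-\delta|\cdot|}\le\|k_\delta\|_1e^{-\delta|x|}$ we get
\[
|u|\le k*(W_N[u]\,|u|)+N^{p-1}k*\mathbf 1_{\{|x|\le N\}}
\le k*(W_N[u]\,|u|)+Ce^{-\delta|x|}.
\]
Lemma \ref{point} gives $|u|\le Ce^{-\delta|x|}$, and hence
$|F(u)|\le Ce^{-\delta|x|}$. By Lemma \ref{res}(2),
\[
c|P_\infty^-u|\le k*|F(u)|\le Ce^{-\delta|x|},\qquad
\|u\|_{H^1}+c\|P_\infty^-u\|_{H^1}\le C\|F(u)\|_2\le C .
\]
The chain rule now gives
$\|F(u)\|_{H^1}\le C\|u\|_\infty^{p-2}\|u\|_{H^1}\le C$. Since
$u^-=-(|\D|+\omega)^{-1}P_c^-F(u)$ with $\omega=mc^2-\lambda\ge0$, we obtain
$\|u^-\|_{H^1}\le C/(mc^2)$.

Finally, in the setting of Lemma \ref{Lp},
\[
u_n-u=(R_{c_n,\lambda_n}-R_{\infty,\lambda})F(u_n)
+R_{\infty,\lambda}\big(F(u_n)-F(u)\big).
\]
The first term tends to $0$ in $H^1$ by Lemma \ref{res}(1), as $F(u_n)$ is
bounded in $L^2$. So does the second, because $F(u_n)\to F(u)$ in
$L^q\subset H^{-1}$ and $R_{\infty,\lambda}$ maps $H^{-1}$ to $H^1$.
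\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Proposition \ref{ene}, energy ground states exist and their multipliers are
the numbers $mc^2-\lambda$ with $\lambda\in\Lambda_c$. So (1) follows from Lemma
\ref{min}, and (3) from Lemma \ref{count}. After enlarging $c_0$, (2) follows
from Proposition \ref{decay}, with $\Lambda$ as in Lemma \ref{min}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T2} and \ref{T3}]
In both cases $u_c\in\M_c(\lambda_c)$. In Theorem \ref{T2},
$\lambda_c\to\lambda_*$ by Proposition \ref{ene} and Lemma \ref{min}. In Theorem
\ref{T3}, $\lambda_c=\lambda$, and $AG_{\omega_c}=\M_c(\lambda)\ne\emptyset$
whenever $\lambda<2mc^2$, by Proposition \ref{act}. Lemma \ref{Lp} and
Proposition \ref{decay} give the rates in \eqref{conv}. They also give
$u_c\to(f_\infty,0)^T\in\M_\infty(\lim\lambda_c)$ in $H^1$, up to subsequences and
translations. This proves \eqref{conv}, and Lemma \ref{nls} shows that $f_\infty$
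is a ground state of the required kind. Lastly, Lemma \ref{min} and
\eqref{ratio} give
\[
e^c_{ene}-mc^2-e^\infty_{ene}=\mu_c-\mu_\infty=\mathcal O(c^{-2}),\qquad
e^c_{\omega_c,act}-e^\infty_{\lambda,act}=d_c(\lambda)-d_\infty(\lambda)=\mathcal O(c^{-2}).
\qedhere
\]
\end{proof}

\section{Equivalence of action and energy ground states}\label{S5}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Propositions \ref{act} and \ref{ene} give
$EG_c=\bigcup_{\lambda\in\Lambda_c}AG_{mc^2-\lambda}$. Each set in this union is
nonempty, so the numbers $mc^2-\lambda$ are exactly the multipliers of the energy
ground states. If $c\notin\Xi$, there is only one of them.
\end{proof}

\end{document}
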